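\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[alphabetic]{amsrefs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{quest}[theorem]{Question}

\newcommand{\Hyp}{\mathbf{H}^2}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{A short proof of the bound on arcs intersecting at most once}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We give a short proof of Przytycki's theorem that a punctured surface with Euler characteristic $\chi<0$ carries at most $2|\chi|(|\chi|+1)$ non-homotopic essential simple arcs, any two of which intersect at most once. We keep his area count, but replace the analysis of slits by the observation that an ideal polygon with simple sides and diagonals embeds in the surface. The argument also covers non-orientable surfaces.
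\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Throughout, $S$ is a connected surface of finite type with at least one puncture and with Euler characteristic $\chi<0$. It is orientable, except in Section~\ref{sec:nonor}. We equip $S$ with a complete hyperbolic metric of finite area, which then equals $2\pi|\chi|$. Our proof rests on the following constraint.

\begin{rem}
\label{rem:area}
An ideal $n$--gon has area $(n-2)\pi$. So if its interior embeds in $S$ by a local isometry, then $n\leq 2|\chi|+2$.
\end{rem}

Arcs on $S$ run from a puncture to a puncture, and a shared puncture does not count as an intersection. An arc is \emph{essential} if it cannot be homotoped into a cusp. We give a new proof of the following theorem of Przytycki.

\begin{theorem}[{\cite[Thm 1.2]{P}}]
\label{thm:main}
Let $\A$ be a set of essential simple arcs on $S$, no two of which are homotopic or intersect more than once. Then
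$$|\A|\leq 2|\chi|(|\chi|+1),$$
and equality holds for some $\A$.
\end{theorem}

\begin{ex}[{\cite[Ex 1.3]{P}}]
\label{ex:sharp}
Take a geodesic ideal triangulation of $S$, and glue its $2|\chi|$ triangles along a spanning tree of the dual graph. The result is an ideal $(2|\chi|+2)$--gon, from which $S$ is recovered by pairing the sides. The sides and diagonals give
$$\binom{2|\chi|+2}{2}-(|\chi|+1)=2|\chi|(|\chi|+1)$$
distinct simple geodesic arcs on $S$. Being geodesic, they are essential and non-homotopic, and any two of them meet at most once.
\end{ex}

Theorem~\ref{thm:main} is the main input in the bounds of Przytycki \cite{P} and Greene \cite{G} for closed curves pairwise intersecting at most once. Aougab and Gaster \cite{AG} obtained a quadratic bound for such curves by adapting its proof, and Chen \cite{C} extended the theorem to non-orientable surfaces.

The proof in \cite{P} assigns to each end of an arc an ideal triangle, called a \emph{nib}, and shows that the nibs cover $S$ with multiplicity at most $2|\chi|+2$. The theorem follows by comparing areas. The difficulty lies in the multiplicity bound. There, a point is joined to the apex of each nib containing it by a ray, called a \emph{slit}. One proves that each slit embeds \cite[Lem 2.5]{P}, and then, by pushing a puncture in three different configurations, that the slits are disjoint \cite[Sublem 3.1 and Lem 2.6]{P}. Finally, one counts disjoint arcs on a surface with an extra puncture \cite[Lem 2.3]{P}. The arguments in \cite{AG} and \cite{C} also go through slits or their analogues.

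We take the nibs and the area comparison from \cite{P}, but use neither slits nor any of the lemmas above. Instead, we look at the apexes of the nibs containing a given point of the universal cover. Any two of them are joined by a simple geodesic, for a direct reason: if two simple arcs cross only once, then turning from one onto the other gives a simple arc. This alone forces the polygon spanned by the apexes to embed in $S$, and Remark~\ref{rem:area} finishes the proof.

The arc obtained by turning at a crossing is a \emph{unicorn arc} in the sense of Hensel, Przytycki and Webb \cite{HPW}. Our embedding criterion, Lemma~\ref{lem:polygon}, detects self-intersections from the action of a deck transformation at infinity, as does \cite[Lem 2.5]{P}. A statement of a similar kind for strictly convex polygons in flat surfaces, with a different proof, is \cite[Lem 3.7]{DRT}.

\medskip

\textbf{Organisation.}
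In Section~\ref{sec:nibs} we reduce Theorem~\ref{thm:main} to two lemmas, which we prove in Section~\ref{sec:apexes}. Section~\ref{sec:nonor} supplies the one extra case needed to recover Chen's theorem.

\section{Nibs}
\label{sec:nibs}

Write $S=\Hyp/\Gamma$, where $\Gamma$ is discrete and acts freely. A \emph{parabolic point} is the fixed point at infinity of a parabolic element of $\Gamma$. We denote by $xy$ the geodesic from $x$ to $y$. Two complete geodesics \emph{cross} if their endpoints are \emph{linked}, that is, are distinct and alternate on the circle at infinity. We call a complete geodesic of $\Hyp$ \emph{simple} if it crosses none of its $\Gamma$--translates. All triangles and polygons are open.

Let $\A$ be as in Theorem~\ref{thm:main}. It is enough to bound its finite subsets, so we assume that $\A$ is finite. We use the standard fact that essential simple arcs have unique geodesic representatives, which are simple and minimise the number of intersections \cite[\S1.2.7]{FM}. Thus we can assume that the arcs in $\A$ are geodesic. By a \emph{lift} we mean a lift to $\Hyp$ of one of these arcs. Its endpoints are parabolic points.

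\begin{defin}[{compare \cite[Def 2.1]{P}}]
\label{def:nib}
Let $t$ be an endpoint of a lift. In the upper half-plane model with $t=\infty$, the lifts ending at $t$ form a discrete periodic family of vertical lines. If $ta$ and $tb$ are two consecutive ones, then the ideal triangle $tab$, with its vertex $t$ marked, is a \emph{nib}. We call $t$ its \emph{apex} and $ta,tb$ its \emph{legs}.
\end{defin}

Distinct nibs with a common apex are disjoint. The group $\Gamma$ acts freely on the set of nibs, since an isometry preserving an ideal triangle fixes its centre. The orbits correspond to the sectors into which the $2|\A|$ ends of the arcs divide the cusps of $S$. Hence there are $2|\A|$ orbits.

\begin{prop}[{compare \cite[Prop 2.2]{P}}]
\label{prop:overlap}
Each point of $\Hyp$ lies in at most $2|\chi|+2$ nibs.
\end{prop}

This follows from two lemmas, whose proofs we give in Section~\ref{sec:apexes}.

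\begin{lemma}
\label{lem:apexes}
If two distinct nibs intersect, then the geodesic joining their apexes is simple.
\end{lemma}

\begin{lemma}
\label{lem:polygon}
Let $P\subset\Hyp$ be an ideal polygon whose vertices are parabolic points. If all its sides and diagonals are simple, then $P$ projects injectively to $S$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:overlap}]
Suppose that $n\geq 3$ nibs share a point. Their apexes are distinct, so they span an ideal $n$--gon. By Lemmas~\ref{lem:apexes} and~\ref{lem:polygon}, this polygon embeds in $S$. By Remark~\ref{rem:area}, we have $n\leq 2|\chi|+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose one nib from each of the $2|\A|$ orbits, and project their disjoint union to $S$. Let $s\in S$, and fix $\tilde s\in\Hyp$ above $s$. Since $\Gamma$ acts freely on nibs, the preimages of $s$ in the disjoint union correspond bijectively to the nibs containing $\tilde s$. By Proposition~\ref{prop:overlap}, there are at most $2|\chi|+2$ of them. Each nib has area $\pi$, so
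$$2|\A|\cdot\pi\leq (2|\chi|+2)\cdot 2\pi|\chi|.$$
This is the required bound, and Example~\ref{ex:sharp} attains it.
\end{proof}

\section{Apexes}
\label{sec:apexes}

It remains to prove the two lemmas. We work in the upper half-plane model.

\begin{proof}[Proof of Lemma~\ref{lem:apexes}]
Let the nibs be $N=tab$ and $N'=t'a'b'$, with apexes $t\neq t'$. If $tt'$ is a leg of either of them, then it is a lift, hence simple. Otherwise, choose coordinates with $t=\infty$ and $a<b$. Then $t',a',b'$ are real and $t'\neq a,b$.

Some leg of $N'$ crosses a leg of $N$. Indeed, if not, then $a'$ and $b'$ lie in the same one of the intervals $(-\infty,a]$, $[a,b]$, $[b,\infty)$ as $t'$, and so a side of $N$ separates $N'$ from $N$.

Let $m$ be the crossing point. The two legs project injectively onto arcs $\alpha,\beta\in\A$. These are distinct, since lifts of one simple arc do not cross. Hence the projection of $m$ is the only point of $\alpha\cap\beta$, and so the path $tm\cup mt'$ projects injectively to $S$. In other words, this path is disjoint from its translate by any nontrivial $g\in\Gamma$. Since paths with linked endpoints must meet, $\{t,t'\}$ is not linked with $\{gt,gt'\}$.
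\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:polygon}]
We need to show that $P\cap gP=\emptyset$ for each nontrivial $g\in\Gamma$. Replacing $g$ by $g^{-1}$ if necessary, we can choose coordinates in which $g(z)=z+1$, or $g(z)=\lambda z$ with $\lambda>1$.

Suppose that $g(z)=z+1$, and let $x$ be the smallest real vertex of $P$. A real vertex $t>gx$ would give
\begin{equation}
\label{eq:linked}
x<gx<t<gt,
\end{equation}
so that $xt$ would cross $g(xt)$, contrary to the hypothesis. Thus all real vertices lie in $[x,x+1]$. Hence $P$ lies in the strip $x<\operatorname{Re}z<x+1$, which is disjoint from its image under $g$.

Suppose that $g(z)=\lambda z$. Then $\infty$ is not a parabolic point: if $\Gamma$ contained a translation $h(z)=z+c$ with $c\neq 0$, then the elements $g^{-j}hg^j(z)=z+c\lambda^{-j}$ would accumulate at the identity. Symmetrically, $0$ is not a parabolic point. So each vertex of $P$ is a positive or a negative real number. Let $x$ be the smallest positive vertex and $y$ the largest negative one. (If there is no vertex of one of the signs, take any number of that sign.) A vertex $t>gx$ would again give~\eqref{eq:linked}, so the positive vertices lie in $[x,gx]$. Likewise, the negative ones lie in $[gy,y]$. Hence $P$ lies between the nested semicircles $xy$ and $g(xy)$. Then $gP$ lies outside $g(xy)$, and so it is disjoint from $P$.
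\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\begin{quest}
For arcs pairwise intersecting at most $k$ times, slits yield a bound of order $|\chi|^{k+1}$ \cite[Thm 1.5]{P}, which we do not reprove here. In that setting, the projection of the path $tm\cup mt'$ has at most $k-1$ double points. Suppose that any two points in a set of parabolic points are joined by a geodesic whose projection has at most $k-1$ self-intersections. For fixed $k$, does this set have cardinality $O(|\chi|^k)$?
\end{quest}

\section{Non-orientable surfaces}
\label{sec:nonor}

Chen's proof of the following result replaces \cite[Lem 2.5]{P} by a curvature computation for the path traced by the first self-intersection of a moving ray. Here it suffices to add a case to Lemma~\ref{lem:polygon}.

\begin{theorem}[\cite{C}]
Theorem~\ref{thm:main} also holds for non-orientable $S$.
\end{theorem}

\begin{proof}
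We used orientability only to list the possible forms of $g$ in the proof of Lemma~\ref{lem:polygon}. Now $g$ can also be a glide reflection $g(z)=-\lambda\bar z$ with $\lambda>1$. Since $g^2$ is hyperbolic, $0$ and $\infty$ are again not vertices of $P$. If all the vertices have the same sign, then the imaginary axis separates $P$ from $gP$.

Otherwise, let $x$ be the smallest positive vertex and $y$ the largest negative one. A vertex $t>gy$ would give $gt<\lambda^2y<y<gy<t$, so that $yt$ would cross $g(yt)$. Thus the positive vertices lie in $[x,gy]$, and symmetrically the negative ones lie in $[gx,y]$. As before, $P$ lies between the nested semicircles $xy$ and $g(xy)$, and so it is disjoint from $gP$.
\end{proof}

\begin{bibdiv}
\begin{biblist}

\bib{AG}{article}{
   author={Aougab, Tarik},
   author={Gaster, Jonah},
   title={From arcs to curves: quadratic growth of $1$--systems},
   date={2025},
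   eprint={arXiv:2508.05555}}

\bib{C}{article}{
   author={Chen, Xiao},
   title={Systems of curves on non-orientable surfaces},
   date={2024},
   eprint={arXiv:2408.00369}}

\bib{DRT}{article}{
   author={Disarlo, Valentina},
   author={Randecker, Anja},
   author={Tang, Robert},
   title={Rigidity of the saddle connection complex},
   date={2018},
   eprint={arXiv:1810.00961}}

\bib{FM}{book}{
   author={Farb, Benson},
   author={Margalit, Dan},
   title={A primer on mapping class groups},
   series={Princeton Mathematical Series},
   volume={49},
   publisher={Princeton University Press},
   date={2012}}

\bib{G}{article}{
   author={Greene, Joshua Evan},
   title={On curves intersecting at most once},
   date={2018},
   eprint={arXiv:1807.05658}}

\bib{HPW}{article}{
   author={Hensel, Sebastian},
   author={Przytycki, Piotr},
   author={Webb, Richard C. H.},
   title={$1$--slim triangles and uniform hyperbolicity for arc graphs and curve graphs},
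   journal={J. Eur. Math. Soc.},
   volume={17},
   date={2015},
   pages={755--762}}

\bib{P}{article}{
   author={Przytycki, Piotr},
   title={Arcs intersecting at most once},
   journal={Geom. Funct. Anal.},
   volume={25},
   date={2015},
   pages={658--670}}

\end{biblist}
\end{bibdiv}

\end{document}
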